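\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{fac}[te]{Fact}
\newtheorem{df}[te]{Definition}
\newtheorem{rem}[te]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace*{2mm}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\A{{\mathbb A}}
\def\BD{{\mathbb D}}
\def\BE{{\mathbb E}}
\def\BP{{\mathbb P}}
\def\BS{{\mathbb S}}
\def\BU{{\mathbb U}}
\def\CT{{\mathcal T}}
\def\CU{{\mathcal U}}
\def\cont{{\mathfrak c}}
\def\bcd{\dot{\bigcup}}
\def\Th{\mathop{\rm Th}\nolimits}
\def\Cl{\langle{\mathcal C}^{\rm rt}\rangle_{\dot{\cup}\Pi}}
\begin{document}
\begin{center}
{\large\bf A SHORT PROOF OF VAUGHT'S CONJECTURE\\[1mm]
FOR UNIONS OF PRODUCTS OF ROOTED TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
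Consider a partial order $\X=\bcd_{i<n}\prod_{j<m_i}\X_i^j$ built from finitely many
rooted trees. We give a short proof of the following theorem of Kurili\'c.
\begin{itemize}\itemsep -0.2mm
\item[(a)] $\Th(\X)$ satisfies Vaught's conjecture. Its number of countable models equals
the product of the corresponding numbers for the factors when that product is $1$ or
infinite, and lies in $[3,\omega)$ otherwise.
\item[(b)] Up to isomorphism, the models of $\Th(\X)$ are obtained by replacing the factors
with elementarily equivalent ones.
\item[(c)] The elementary substructures of $\X$ are obtained by replacing the factors with
elementary substructures.
\item[(d)] $\Th(\X)$ is atomic iff the theories of all factors are, and its countable atomic
model is then built from theirs.
\item[(e)] $\Th(\X)$ is small iff the theories of all factors are, and its countably saturated
model is then built from theirs.
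\end{itemize}
The proof rests on one formula: ``$x$ and $a$ have a common upper bound and exactly one
common lower bound''. As $a$ varies, it defines only finitely many subsets of $\X$, and all
the coordinate axes are among them.
\end{abstract}

\section{Introduction}
For a complete theory $\CT$ in a countable language, let $I(\CT)$ count the isomorphism
types of its countable models. Vaught's conjecture \cite{Vau} predicts that
$I(\CT)>\omega$ implies $I(\CT)=\cont$. Rubin \cite{Rub} proved this for linear orders and
Steel \cite{Stee} for trees.

Let $\Cl$ be the class generated by the rooted trees under isomorphism, finite direct
products and finite disjoint unions. After treating several subclasses in \cite{Ksharp},
Kurili\'c \cite[Theorem 6.2]{K} proved the conjecture for the whole of $\Cl$. He also
described the models, the elementary substructures, and the atomic and saturated models
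in terms of the factors. His later papers study lexicographic sums of products of rooted
trees \cite{Ksum}, where the product case of this theorem is an input, and products of
chains that need not have a least element \cite{Kchain}. Our aim is to prove the full
theorem of \cite{K} by a shorter route.

The proof in \cite{K} stratifies a product by the number of coordinates different from the
root, shows that the strata are definable, and derives unique factorization for factors of
size $>1$. The model-theoretic conclusions come from an abstract theory of ``perfect
pairs'', which is applied once to products and once to unions. One-element factors are
handled separately.

Here a single binary relation $\perp$ is considered on the whole partial order. A
coordinatewise calculation (Lemma \ref{polars}) shows that
\begin{quote}
{\it there are only finitely many sets $a^\perp=\{x:x\perp a\}$, and every coordinate axis
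is one of them.}
\end{quote}
This covers products, unions and one-element factors at once. Finiteness takes the place
of unique factorization, and no stratification is needed. Nor do we need the theorems on
preservation of saturation by products and unions. We use only textbook model theory and,
in the last step of the count, Steel's theorem, which is already required when there is
just one factor.

Several ingredients come from \cite{K}: recovering a point as a supremum of points on the
axes, deducing the form of the models from the form of the elementary substructures, and
assembling a prime model from prime factors. Moreover, for non-root points on the axes of a
product, the negation of $\perp$ is the equivalence relation of \cite[Claim 4.4]{K}. The
gain comes from letting the parameter $a$ lie off the axes. The sets $a^\perp$ imitate the
polars of lattice-ordered groups (see \cite{Dar}), from which we take the name. Defining
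direct decompositions by one formula with parameters is also a known theme in universal
algebra (see \cite{SV}).

Section \ref{S2} lists the standard facts that we need. In Section \ref{S3} we compute the
polars and the elementary substructures, and in Section \ref{S4} we deduce the theorem.

\section{Preliminaries}\label{S2}
All structures are non-empty partial orders in the language $\langle\leq\rangle$. The
domain of $\X$ is $X$, and subsets carry the induced order. A {\it rooted tree} is a partial
order with a least element, always written $0$, in which any two elements having a common
upper bound are comparable. This is a first-order condition.

{\it Countable} means of size $\leq\omega$, so $I(\CT)=1$ when $\CT$ has a finite model.
A model of a complete theory $\CT$ is {\it atomic} if it realizes only isolated complete
types, and {\it prime} if it embeds elementarily in all models of $\CT$. A countable model is
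{\it countably saturated} if it is $\omega$-saturated, and {\it countably universal} if all
countable models of $\CT$ embed elementarily in it. The theory $\CT$ is {\it atomic} if every
formula consistent with it lies in an isolated complete type, and {\it small} if it has
countably many complete types. The next fact can be found in
\cite[Sections 2.2, 2.3 and 4.3]{CK}; it is trivial for theories of finite structures.

\begin{fac}\label{classic}
Let $\CT$ be a complete theory in a countable language.
\begin{itemize}\itemsep -0.4mm
\item[\rm (a)] The prime models of $\CT$ are its countable atomic models, and one exists iff
$\CT$ is atomic.
\item[\rm (b)] Smallness of $\CT$, existence of a countably saturated model and existence of
a countably universal model are equivalent. Any two countably saturated models of $\CT$ are
isomorphic.
\item[\rm (c)] {\rm (Omitting types)} Given finitely many non-isolated complete types of
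$\CT$, some countable model of $\CT$ omits them all.
\item[\rm (d)] {\rm (Vaught)} $I(\CT)\neq 2$.
\item[\rm (e)] {\rm (Frayne)} If $\X,\Y\models\CT$, then $\Y$ embeds elementarily in some
ultrapower $\X^\CU$.
\end{itemize}
\end{fac}

\begin{fac}[Steel \cite{Stee}]\label{steel}
If $\CT$ is the complete theory of a rooted tree, then $I(\CT)\leq\omega$ or $I(\CT)=\cont$.
\end{fac}

\paragraph{Unions of products}
Fix positive integers $n,m_0,\dots,m_{n-1}$ and put $J=\{(i,j):i<n,\ j<m_i\}$. For a family
$\bar\X=\langle\X_s:s\in J\rangle$ we also write $\X_i^j$ for $\X_{(i,j)}$, and we set
$$\textstyle F(\bar\X):=\bcd_{i<n}\prod_{j<m_i}\X_i^j .$$
The products $\X_i:=\prod_{j<m_i}\X_i^j$ are the {\it blocks} of $F(\bar\X)$. They are made
disjoint by tags, which we suppress. Each block is ordered coordinatewise, and points of
different blocks are incomparable. Clearly $F$ preserves isomorphism. Part (a) below is an
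easy case of the Feferman--Vaught theorem \cite{FV}.

\begin{fac}\label{pres}
{\rm (a)} If $\Y_s\equiv\X_s$ for all $s\in J$, then $F(\bar\Y)\equiv F(\bar\X)$. The same
holds with $\preccurlyeq$ in place of $\equiv$.

{\rm (b)} $F(\bar\X)^\CU\cong F(\langle\X_s^\CU:s\in J\rangle)$ for every ultrafilter $\CU$.
\end{fac}
\begin{proof}
(a) In the Ehrenfeucht--Fra\"{\i}ss\'e game of finite length $k$, the second player answers
each move in the block with the same index, following a winning strategy for length $k$ in
each coordinate. This wins, because order and equality within a block are decided
coordinatewise. For $\preccurlyeq$, play in the same way from the position
$(\bar y,\bar y)$, where $\bar y$ is any finite tuple in $F(\bar\Y)$.

(b) A function into $F(\bar\X)$ takes its values in a single block on a set belonging to
$\CU$. Send its class to the tuple of classes of its coordinate functions. As there are
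finitely many coordinates, this is an isomorphism.
\end{proof}

\paragraph{Definable sets}
An elementary substructure contains every element that is definable with parameters from
it. We also need the following.

\begin{fac}\label{rel}
Let $D=\{x\in X:\X\models\delta(x,a)\}$ be non-empty.

{\rm (a)} If $\BE\preccurlyeq\X$ and $a\in E$, then $\BE\cap\BD\preccurlyeq\BD$.

{\rm (b)} If $\X$ is countably saturated, then so is $\BD$.
\end{fac}
\begin{proof}
Restricting the quantifiers of a formula $\varphi$ to $\delta(\cdot,a)$ gives a formula
$\varphi^*$ such that $\BD\models\varphi(\bar d)$ iff $\X\models\varphi^*(\bar d,a)$, for
$\bar d$ in $D$.

(a) In $\BE$ the formula $\delta(\cdot,a)$ defines $E\cap D$, which is therefore non-empty.
For $\bar d$ in $E\cap D$ we have $\BE\cap\BD\models\varphi(\bar d)$ iff
$\BE\models\varphi^*(\bar d,a)$ iff $\X\models\varphi^*(\bar d,a)$ iff
$\BD\models\varphi(\bar d)$.

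(b) If $p(v)$ is a type of $\BD$ over a finite set, then
$\{\delta(v,a)\}\cup\{\varphi^*:\varphi\in p\}$ has finitely many parameters and is finitely
satisfiable in $\X$. An element realizing it in $\X$ realizes $p$ in $\BD$.
\end{proof}

\section{Unions of products of rooted trees}\label{S3}
In this section $\X=F(\bar\X)$, where $\bar\X$ is any family of rooted trees, one-element
trees included. For $(i,j)\in J$ the corresponding {\it axis} is
$$D_i^j:=\{x\in X_i: x_k=0\mbox{ for all }k\neq j\}.$$
The projection $x\mapsto x_j$ is an isomorphism of $\BD_i^j$ onto $\X_i^j$.

\subsection{Polars}
\begin{df}\rm
In any partial order, $x\perp y$ stands for the formula
$$\exists u\,(x\leq u\land y\leq u)\;\land\;\exists!\,w\,(w\leq x\land w\leq y).$$
The sets $a^\perp:=\{x:x\perp a\}$ are the {\it polars} of that partial order.
\end{df}

\begin{lem}\label{polars}
$\X$ has finitely many polars, and every axis is a polar.
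\end{lem}
\begin{proof}
In a rooted tree, $x\perp y$ iff $x=0$ or $y=0$. Indeed, if $x\perp y$, then $x$ and $y$ are
comparable. Both the smaller of them and $0$ are common lower bounds, so they coincide. The
converse is clear.

In a product, the set of common upper (lower) bounds of two points is the product of the
corresponding sets in the factors. Hence $\perp$ holds iff it holds in every coordinate.
Points of different blocks have no common bounds. So for $a\in X_i$ we have
$$a^\perp=\{x\in X_i: x_k=0\mbox{ for all $k$ such that }a_k\neq 0\}.$$
This set depends only on $i$ and $\{k<m_i:a_k\neq0\}$, so there are finitely many polars. It
equals $D_i^j$ if we take $a_j=0$, and $a_k\neq 0$ for each $k\neq j$ with $|X_i^k|>1$.
\end{proof}

\subsection{Elementary substructures}
\begin{te}\label{sub}
If $\BE\preccurlyeq\X$, then $\BE=F(\bar\BE)$ for some $\BE_s\preccurlyeq\X_s$, $s\in J$.
\end{te}
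\begin{proof}
Let $N<\omega$ be the number of polars of $\X$. The first-order statement ``there are $N$
points with pairwise different polars'' is true in $\X$, so it has witnesses in $E$. Thus
every polar of $\X$, and in particular every axis, is $a^\perp$ for some $a\in E$. By Fact
\ref{rel}(a), $\BE\cap\BD_i^j\preccurlyeq\BD_i^j$. Let $\BE_i^j\preccurlyeq\X_i^j$ be the image
of $\BE\cap\BD_i^j$ under the projection.

For $x\in X_i$ and $j<m_i$, let $x^{[j]}$ be the point of $D_i^j$ whose $j$-th coordinate is
$x_j$. In $\X$ we have
$$x^{[j]}=\max\{z\in D_i^j:z\leq x\}\qquad\mbox{and}\qquad x=\sup\{x^{[j]}:j<m_i\}.$$
Since the axes are definable over $E$, the first equality shows that $x\in E$ implies
$x^{[j]}\in E$ for all $j$. The second gives the converse. Therefore $x\in E$ iff
$x_j\in E_i^j$ for all $j<m_i$. That is, $E\cap X_i=\prod_{j<m_i}E_i^j$ for each $i<n$.
\end{proof}

\section{The closure $\Cl$}\label{S4}
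Direct products distribute over disjoint unions. So the partial orders isomorphic to finite
disjoint unions of finite products of rooted trees form a class closed under both
operations, and this class is $\Cl$. The following theorem thus covers every member of
$\Cl$ up to isomorphism.

\begin{te}[Kurili\'c \cite{K}]\label{main}
Let $\X=F(\bar\X)=\bcd_{i<n}\prod_{j<m_i}\X_i^j$, where all factors are rooted trees. Put
$\CT=\Th(\X)$, $\CT_s=\Th(\X_s)$ for $s\in J$, and $\kappa=\prod_{s\in J}I(\CT_s)$.
\begin{itemize}\itemsep -0.4mm
\item[\rm (a)] If $\kappa\in\{1,\omega,\cont\}$, then $I(\CT)=\kappa$. In all other cases
$3\leq I(\CT)<\omega$. In particular, $\CT$ satisfies Vaught's conjecture.
\item[\rm (b)] $\Y\equiv\X$ iff $\Y\cong F(\bar\Y)$ for some $\Y_s\equiv\X_s$, $s\in J$.
\item[\rm (c)] $\BE\preccurlyeq\X$ iff $\BE=F(\bar\BE)$ for some $\BE_s\preccurlyeq\X_s$,
$s\in J$.
\item[\rm (d)] $\CT$ is atomic iff every $\CT_s$ is atomic. If $\A_s\models\CT_s$, $s\in J$,
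are countable atomic models, then $F(\bar\A)$ is a countable atomic model of $\CT$.
\item[\rm (e)] $\CT$ is small iff every $\CT_s$ is small. If $\BS_s\models\CT_s$, $s\in J$,
are countably saturated, then $F(\bar\BS)$ is a countably saturated model of $\CT$.
\end{itemize}
\end{te}
\begin{proof}
Part (c) is Theorem \ref{sub} together with Fact \ref{pres}(a). We prove (b), (d), (e) and
then (a).

\smallskip
(b) Let $\Y\equiv\X$. By Facts \ref{classic}(e) and \ref{pres}(b), $\Y$ embeds elementarily
in $F(\langle\X_s^\CU:s\in J\rangle)$ for some $\CU$. The $\X_s^\CU$ are rooted trees, so by
Theorem \ref{sub} the image is $F(\bar\Y)$, where $\Y_s\preccurlyeq\X_s^\CU\equiv\X_s$. The
converse is Fact \ref{pres}(a).

\smallskip
By (b) and Lemma \ref{polars}, each model $\Y$ of $\CT$ has finitely many polars. Moreover,
whenever $\Y\cong F(\bar\Y)$ with $\Y_s\models\CT_s$ for $s\in J$,
\begin{equation}\label{fin}
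\mbox{every $\Y_s$ is isomorphic to a polar of $\Y$.}
\end{equation}
So $\Y$ is countable iff all $\Y_s$ are, and by Fact \ref{rel}(b)
\begin{equation}\label{sat}
\mbox{if $\Y$ is countably saturated, then so is every $\Y_s$.}
\end{equation}

(d) We use Fact \ref{classic}(a). Suppose that each $\CT_s$ has a prime model $\A_s$. By (b)
every model of $\CT$ is isomorphic to some $F(\bar\Y)$ with $\Y_s\models\CT_s$, and by Fact
\ref{pres}(a) $F(\bar\A)$ embeds elementarily in $F(\bar\Y)$. So $F(\bar\A)$ is a prime model
of $\CT$, that is, a countable atomic model, and $\CT$ is atomic.

Conversely, let $\BP$ be a prime model of $\CT$, and let $s\in J$. For each polar of $\BP$
which is a non-atomic model of $\CT_s$, choose a non-isolated complete type of $\CT_s$
realized in it. Finitely many types are chosen, so by Fact \ref{classic}(c) some countable
$\Y_s\models\CT_s$ omits them all. Having done this for all $s$, embed $\BP$ elementarily in
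the model $F(\bar\Y)$ of $\CT$. Theorem \ref{sub} gives $\BP\cong F(\bar\BE)$ with
$\BE_s\preccurlyeq\Y_s$. By (\ref{fin}), $\BE_s$ is isomorphic to a polar of $\BP$. That polar
is a countable model of $\CT_s$ omitting all the types chosen for $s$, so it must be atomic.
Hence $\CT_s$ is atomic.

\smallskip
(e) We use Fact \ref{classic}(b). If every $\CT_s$ is small, take countably universal models
$\BU_s\models\CT_s$. By (b) and Fact \ref{pres}(a), $F(\bar\BU)$ is a countably universal
model of $\CT$, so $\CT$ is small.

If $\CT$ is small, then by (b) it has a countably saturated model $F(\bar\Y)$ with
$\Y_s\models\CT_s$. By (\ref{sat}) each $\Y_s$ is countably saturated, so $\CT_s$ is small.
By uniqueness, any countably saturated $\BS_s\models\CT_s$ is isomorphic to $\Y_s$. Thus
$F(\bar\BS)\cong F(\bar\Y)$ is countably saturated.

\smallskip
(a) There are $\kappa$ tuples $\langle[\Y_s]:s\in J\rangle$ of isomorphism types of countable
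models $\Y_s\models\CT_s$. By (b), the map
$$\langle[\Y_s]:s\in J\rangle\longmapsto[F(\bar\Y)]$$
takes them onto the isomorphism types of countable models of $\CT$, and by (\ref{fin}) it is
finite-to-one. Hence $I(\CT)\leq\kappa$, with equality if $\kappa$ is $1$ or infinite.

Let $1<\kappa<\omega$. Then some $\CT_s$ has two non-isomorphic countable models, and by
uniqueness one of them is not countably saturated. Using it as a factor we obtain, by
(\ref{sat}), a countable model of $\CT$ which is not countably saturated. This rules out
$I(\CT)=1$, since a unique countable model is countably universal and hence, by Fact
\ref{classic}(b), countably saturated. By Fact \ref{classic}(d), $3\leq I(\CT)<\omega$.

Finally, by Fact \ref{steel}, an infinite $\kappa$ is either $\omega$ or $\cont$.
\end{proof}

\begin{rem}\rm
Until the last sentence of the proof, we used only one first-order property of the factors:
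each has a least element $0$ and satisfies
$$x\perp y\;\Rightarrow\;x=0\lor y=0.$$
Many partial orders other than trees have it, for example any partial order with a
two-element chain placed below it. For all such factors (b)--(e) remain true, and
$I(\CT)=\kappa$ unless $1<\kappa<\omega$, in which case $3\leq I(\CT)\leq\kappa$. So Vaught's
conjecture passes from such factors to finite disjoint unions of their finite products.
\end{rem}

\end{document}
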